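\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Critical charge of planar fermions for arbitrary distributions of charge and magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical charge of a Dirac fermion in 2+1 dimensions is studied without assuming rotational symmetry. The Coulomb field is produced by an arbitrary positive distribution of charge with total coupling $a$. The magnetic field may change sign and may contain Aharonov--Bohm solenoids; its total unsigned flux is at most $\alpha<1/2$ flux quanta. We prove that for $a<1/2-\alpha$ the lowest electron level is separated from the negative-energy continuum by an explicit gap. The value $1/2-\alpha$ cannot be increased for either direction of the spin. For a single Coulomb center in any field of one sign we also prove the optimal bound $E\ge m[1-a^2/(1/2-\alpha)^2]^{1/2}$ on the ground state energy. Both results extend to a Lorentz scalar potential weaker than the vector one.
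\end{abstract}

\maketitle

\section{Introduction}

A magnetic flux acts on a charged particle even where the field vanishes \cite{AB}. In the plane, the Aharonov--Bohm (AB) potential shifts the angular momentum, and with it the barrier that keeps a relativistic electron away from a Coulomb center. When the attraction is too strong, the lowest electron level reaches the negative-energy continuum and the vacuum becomes unstable against pair production \cite{ZP}. An analogue of this instability has been observed near clusters of charged impurities in graphene \cite{Wang}.

Khalilov and Ho \cite{KH} solved the planar Dirac equation, with the spin parameter $s=\pm1$ of Hagen \cite{Hagen}, for vector and scalar Coulomb potentials centered on an AB solenoid. For a truncated Coulomb potential they computed the critical charge of one level, and concluded that the flux tends to stabilize the vacuum. Khalilov \cite{K13} later found that the critical charge rises for one spin and falls for the other. Dolbeault, Esteban and Loss \cite{DEL} proved that for a point charge on the axis of a solenoid of flux $\alpha$, in the destabilizing orientation, the critical coupling is $1/2-\alpha$ and the ground state energy is $m[1-a^2/(1/2-\alpha)^2]^{1/2}$. All these results rest on separation of variables.

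Less is known without rotational symmetry. Two equal impurities in graphene were treated approximately in \cite{SGG}. In three dimensions, and without a magnetic field, Esteban, Lewin and S\'er\'e \cite{ELS} conjectured that a point nucleus gives the lowest level at fixed total charge, and Ammari and Qiu \cite{AQ} recently proved this. Hardy inequalities for the planar Pauli operator in general fields were obtained in \cite{FK}, with constants that depend on the profile of the field.

Here we find the smallest critical charge that any arrangement of charge and flux in the plane can have. If the total unsigned flux is at most $\alpha<1/2$, in units of the flux quantum, then
\begin{equation}
\inf a_{cr}=\tfrac12-\alpha \qquad\text{for each of } s=\pm1 ,
\label{main}
\end{equation}
where the infimum is over all positive charge distributions and all such magnetic fields. Thus the threshold found in \cite{DEL} for one configuration guarantees stability for every configuration. We are not aware of an earlier proof of (\ref{main}) even for $\alpha=0$.

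Section II defines the lowest level and gives the optimal bound on it for one Coulomb center in a nonuniform field of one sign. Section III treats arbitrary charges and fields, proves (\ref{main}) with an explicit gap, and returns to the model of \cite{KH}.

\section{Ground state energy of a Dirac fermion in Coulomb potentials and a nonuniform magnetic field}

For a fermion of mass $m>0$ and charge $-e_0<0$, the Hamiltonian of \cite{KH} is ($\hbar=c=1$)
\[
\sigma_1P_2-s\sigma_2P_1+\sigma_3(m+U)-e_0A^0,\qquad {\bf P}=-i\nabla+e_0{\bf A},
\]
where $U$ is the Lorentz scalar potential. A constant change of phase of the lower component turns it into
\begin{equation}
H=\begin{pmatrix} m-V_1 & D^\dagger\\ D & -m-V_2\end{pmatrix},\qquad
D=P_1+isP_2,\qquad V_{1,2}=e_0A^0\mp U .
\label{H}
\end{equation}

Write $r=|x|$ and $r_y=|x-y|$ for points $x,y$ of the plane. We assume that $V_1$ and $V_2$ are bounded and that
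\begin{equation}
V_1(x)\le\int\frac{d\mu_1(y)}{r_y},\qquad 0\le V_2(x)\le\int\frac{d\mu_2(y)}{r_y},
\label{V}
\end{equation}
where $\mu_1,\mu_2$ are arbitrary positive measures of total mass $a_1,a_2>0$. For a purely electrostatic source, $a_1=a_2=a$. Charges outside the plane are covered, since projecting them onto the plane increases their potential there. Truncations of $e_0A^0=a/r$, $U=-b/r$ with $b<a$ correspond to $a_{1,2}=a\pm b$. Boundedness serves only to avoid a choice of self-adjoint extension, and none of our constants depends on the size of the sources.

Complex conjugation reverses both $s$ and ${\bf A}$. We may therefore set $s=1$ and describe field and spin together by the signed measure $\nu=(se_0/2\pi)\,{\rm curl}\,{\bf A}$. The AB potential $A_\varphi=B/r$ gives $\nu=se_0B\,\delta_0$. Our assumption on the field is
\begin{equation}
|\nu|(\mathbb R^2)\le\alpha<\tfrac12,\qquad\text{and we put}\qquad \kappa=\tfrac12-\alpha .
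\label{flux}
\end{equation}

Following \cite{AC,EV}, we use the gauge $e_0{\bf A}=(-\partial_2h,\partial_1h)$, in which
\begin{equation}
D(e^hf)=-ie^h\,\db f,\qquad \db\equiv\partial_1+i\partial_2,\qquad
h(x)=\int\ln\frac{r_y}{1+|y|}\,d\nu(y).
\label{D}
\end{equation}
By Jensen's inequality, $e^{\pm kh}$ is at most an average over $y$ of $\varrho^{k\alpha}+\varrho^{-k\alpha}$, where $\varrho=r_y/(1+|y|)$ and $k>0$. Hence $e^{\pm kh}$ is locally integrable for $k\alpha<2$, uniformly in $\nu$. In particular this holds for some $k>4$.

We define $D$ as the closure of (\ref{D}) from $f\in C_c^\infty(\mathbb R^2)$. The closure exists because the adjoint is defined on the dense set $e^{-h}C_c^\infty$. The operator $H$ is then self-adjoint. For smooth fields it is the usual Dirac operator. For $\nu=-\alpha\delta_0$ it admits the singular upper component $r^{-\alpha}$, as in the zero-radius limit of \cite{Hagen}.

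Eliminating the lower component at an energy $E>-m$ gives the quadratic form
\begin{equation}
Q_E[u]=\int\left(\frac{|Du|^2}{m+E+V_2}+(m-E-V_1)|u|^2\right)d^2x .
\label{Q}
\end{equation}
The lowest electron level is
\begin{equation}
E_0=\sup\{E>-m:\ Q_E\ge0\},
\label{E0}
\end{equation}
with $E_0=-m$ if the set is empty. This is the min--max characterization of \cite{Talman,DES}. We recall why it has the required meaning. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^2)$.

Put $w=m+E+V_2$. The equation $(H-E)(u,v)=(f_1,f_2)$ is equivalent to $v=(Du-f_2)/w$ together with
\[
Q_E[u_1,u]=\langle u_1,f_1\rangle+\langle Du_1,f_2/w\rangle\quad\text{for all } u_1\in{\rm dom}\,D .
\]
Since $Q_E[u]\ge Q_{E'}[u]+(E'-E)\|u\|^2$ for $E<E'$, the form is coercive when $-m<E<E_0$, and the equation has a unique solution. So $H$ has no spectrum in $(-m,E_0)$.

Next let $S_E$ be the operator associated with $Q_E$. The bottom of its spectrum is continuous in $E$, so it vanishes at $E_0$ if $E_0>-m$. Taking normalized $u_n$ with $S_{E_0}u_n\to0$, we get $(H-E_0)(u_n,Du_n/w)\to0$. Thus $E_0$ belongs to the spectrum.

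Finally, $E_0\ge m$ when $V_1=V_2=0$. Adding to $V_1,V_2$ functions with values in $[0,c]$ lowers $E_0$ by an amount between $0$ and $c$, because a common constant shift of $V_1,V_2$ is a shift of $E$. Hence $E_0$ descends continuously from the upper part of the spectrum as the charge is switched on.

To bound $E_0$ from below we must show that $Q_E\ge0$. It suffices to do so for $u\in C_c^\infty$ and for \emph{regular} fields. By this we mean $\nu=\nu_+-\nu_-$, where $\nu_\pm$ are smooth nonnegative densities of compact support whose masses add up to at most $\alpha$. Indeed, restrict a general $\nu$ to $|y|<n$ and mollify it and its potential. This preserves (\ref{flux}), and the sign of $\nu$ if it has one. The potentials $h_n$ converge to $h$ in $L^1_{loc}$, and $e^{kh_n}$ is bounded in $L^1_{loc}$ for some $k>4$. Along a subsequence, therefore, $e^{2h_n}\to e^{2h}$ in $L^j_{loc}$ for some $j>2$. For fixed $f$, every term of $Q_E[e^{h_n}f]$ then converges. This remains true for unbounded Coulomb potentials, which lie in $L^{j'}_{loc}$ for all $j'<2$.

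Let the field be regular, and pass to polar coordinates $(r,\varphi)$ and the gauge $A_r=0$. Put $t=\ln r$ and $u=r^{-1/2}\psi(t,\varphi)$. With a prime denoting $\partial_t$,
\begin{equation}
Du=-ie^{i\varphi}r^{-3/2}(\psi'-\Lambda\psi),\qquad
\Lambda(t)=-i\partial_\varphi+\tfrac12+2\pi\int_0^r\nu(r_1,\varphi)\,r_1\,dr_1 .
\label{polar}
\end{equation}
The operator $\Lambda(t)$ is self-adjoint on the circle. If $\Phi(t)$ is the $\nu$-measure of the disc of radius $r$, then
\begin{equation}
{\rm spec}\,\Lambda(t)=\mathbb Z+\tfrac12+\Phi(t),\qquad \Lambda'=2\pi r^2\nu .
\label{spec}
\end{equation}
The operators at different radii do not commute, so the variables do not separate. For a field of one sign, however, $\Lambda$ is monotone in $t$, and this will be enough.

Let $(\cdot,\cdot)$ and $|\cdot|_\circ$ be the scalar product and norm on the circle. Let $M(t)$ be a symmetric operator that commutes with $\Lambda(t)$. For both choices of $M$ made below, $(\psi,M\psi)=O(r)$ at the origin, so integration by parts gives
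\begin{equation}
-2\,{\rm Re}\int(M\psi,\psi'-\Lambda\psi)\,dt=\int\big(\psi,[M'+2M\Lambda]\psi\big)\,dt .
\label{parts}
\end{equation}
For a constant $\tau>0$ put
\[
W(t)=\tau[(m+E)r+a_2],\qquad\text{so that}\qquad 0\le W'/W\le1 .
\]
From (\ref{parts}) we obtain
\begin{equation}
\int\left(\frac{|\psi'-\Lambda\psi|_\circ^2}{W}+W|\psi|_\circ^2\right)dt
=\int\frac{|\psi'-\Lambda\psi+WM\psi|_\circ^2}{W}\,dt+\int(\psi,{\cal R}\psi)\,dt,
\label{square}
\end{equation}
where
\[
{\cal R}=M'+2M\Lambda+W(1-M^2).
\]
This is an operator version of the completion of the square used for a single radial mode in \cite{DEL}. We now choose $M$ so that ${\cal R}\ge2\kappa$.

If $\nu\le0$, take
\begin{equation}
M=\kappa\Lambda^{-1}.
\label{M1}
\end{equation}
By (\ref{spec}), $|\Lambda|\ge\kappa$, so $M^2\le1$. Also $M'=-\kappa\Lambda^{-1}\Lambda'\Lambda^{-1}\ge0$ and $2M\Lambda=2\kappa$. Hence ${\cal R}\ge2\kappa$.

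If $\nu\ge0$, take
\begin{equation}
M=1+\frac{\Lambda-\beta}{W},\qquad \beta(t)=\tfrac12-\Phi(t)\ge\kappa .
\label{M2}
\end{equation}
Direct substitution gives
\[
{\cal R}=2\beta+\frac{\Lambda'+\Phi'}{W}+\frac1W(\Lambda-\beta)\left(\Lambda+\beta-\frac{W'}{W}\right).
\]
The second term is nonnegative. On the eigenvector of $\Lambda$ with eigenvalue $n+\frac12+\Phi$, the product of the two brackets equals $(n+2\Phi)(n+1-W'/W)$. Since $0\le2\Phi<1$, both factors are nonnegative for $n\ge0$ and both are nonpositive for $n\le-1$. Again ${\cal R}\ge2\kappa$.

Multiplying (\ref{square}) by $\tau$ and returning to $u$, we find in both cases
\begin{equation}
\int\frac{|Du|^2}{m+E+a_2/r}\,d^2x\ \ge\ \int\left(\frac{2\kappa\tau-a_2\tau^2}{r}-\tau^2(m+E)\right)|u|^2d^2x .
\label{one}
\end{equation}
For $a_1a_2<\kappa^2$ define
\begin{equation}
\gamma=\sqrt{\kappa^2-a_1a_2},\qquad \tau=\frac{a_1}{\kappa+\gamma},\qquad
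E_*(a_1,a_2)=m\,\frac{1-\tau^2}{1+\tau^2}.
\label{Estar}
\end{equation}
Then $2\kappa\tau-a_2\tau^2=a_1$ and $\tau^2(m+E_*)=m-E_*$, so (\ref{one}) gives $Q_{E_*}\ge0$ whenever $V_i\le a_i/r$. We have proved the following.

\emph{Let $V_1\le a_1/r$ and $0\le V_2\le a_2/r$ with $a_1a_2<\kappa^2$. For every magnetic field of one sign that obeys (\ref{flux}), and for both spins,}
\begin{equation}
E_0\ge E_*(a_1,a_2).\qquad\text{\emph{In particular,}}\quad
E_0\ge m\sqrt{1-\frac{a^2}{(1/2-\alpha)^2}}\quad\text{\emph{if }} a_1=a_2=a .
\label{res1}
\end{equation}

This bound is optimal. Take $\nu=-\alpha\delta_0$ and $V_i=a_i/\max(r,R)$. Let $\psi=\chi(t)\psi_0$, where $\psi_0=r^\gamma e^{-\tau(m+E_*)r}$ and $\chi\in C_c^\infty$ is supported in $r>R$. At $E=E_*$ we have $\Lambda\psi=\kappa\psi$, $M\psi=\psi$ and $\psi_0'=(\kappa-W)\psi_0$. Equation (\ref{square}) then gives
\[
Q_{E_*}[u]=2\pi\tau\int\chi'^2\psi_0^2\,W^{-1}dt .
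\]
This tends to zero as $\chi\to1$ with $\chi$ and $\chi'$ bounded, while $\|u\|$ has a positive limit. So for any $E>E_*$ the form $Q_E$ takes negative values when $R$ is small, and $E_0\to E_*$ as $R\to0$.

The energy $E_*$ is the level $l=0$, $s=-1$, $n_r=-1$ of \cite{KH} at $e_0B=\alpha$. According to (\ref{res1}), no displacement, splitting or spreading of the solenoid produces a lower one.

For $\nu\le0$ the same method gives information on the general potentials (\ref{V}). Put
\[
\|u\|_y^2=\int\frac{|u|^2}{r_y}\,d^2x,\qquad N=\max_y\|u\|_y ,
\]
and place the origin where the maximum is attained. Let $v=i\tau e^{i\varphi}r^{-1/2}M\psi$, with $M$ from (\ref{M1}) and any $\tau>0$. Then $\|v\|\le\tau\|u\|$, and (\ref{parts}) gives $2\,{\rm Re}\langle v,Du\rangle\ge2\kappa\tau N^2$.

Solving the first-order equation on the circle shows that the kernel of $\Lambda^{-1}$ has constant modulus $1/(2\cos\pi\Phi)\le1/(2\sin\pi\kappa)$. Hence $|v|^2$ is at most $\tau^2\rho^2$ times the angular mean of $|u|^2$, where $\rho=\pi\kappa/\sin\pi\kappa\le\pi/2$. It follows that $\|v\|_y\le\tau\rho N$ for every $y$. Using $|Du|^2/w\ge2\,{\rm Re}(\bar vDu)-w|v|^2$, we get
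\[
Q_E[u]\ge(2\kappa\tau-\rho^2a_2\tau^2-a_1)N^2+[m-E-\tau^2(m+E)]\,\|u\|^2 .
\]
Therefore, for every charge distribution,
\begin{equation}
E_0\ge E_*(a_1,\rho^2a_2)\qquad\text{if }\nu\le0\text{ and }\rho^2a_1a_2<\kappa^2 .
\label{res2}
\end{equation}
For $a_1=a_2=a$ this agrees with (\ref{res1}) up to terms of order $a^4$. It does not reach the threshold $a=\kappa$, which needs a different argument.

\section{Critical charge and pair production for arbitrary distributions of charge and flux}

We now allow any potentials (\ref{V}) and any field (\ref{flux}), which may change sign. As in \cite{KH}, spontaneous pair production sets in when the lowest level reaches $-m$. For an electrostatic source of fixed shape, the critical charge $a_{cr}$ is the infimum of the couplings $a$ for which $E_0=-m$.

The main step is an inequality with two different centers. Reduction to two centers, and confocal coordinates, are also the starting point of the three-dimensional proof in \cite{AQ}. What is special to the plane is that one Coulomb weight acts as a solenoid carrying half a flux quantum.

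First let $\nu\ge0$ be regular. We claim that for all points $y,y'$ and all $u\in C_c^\infty$,
\begin{equation}
\kappa\,\|u\|_y\le\|r_{y'}^{1/2}Du\| .
\label{two}
\end{equation}
We may assume that $u$ vanishes near $y'$, since a cutoff at distance $\varepsilon$ from $y'$ changes the two sides by amounts that vanish with $\varepsilon$. Put $g=r_{y'}^{1/2}u$. By (\ref{D}), $r_{y'}^{1/2}Du=\tilde Dg$, where the tilde refers to the field $\nu+\frac12\delta_{y'}$. Away from $y'$ we have $\tilde D^\dagger\tilde D=\tilde{\bf P}^2+2\pi\nu$, and so
\[
\|r_{y'}^{1/2}Du\|^2\ge\|\tilde{\bf P}g\|^2 .
\]

Choose the axes so that $y,y'=(\pm d,0)$, and introduce elliptic coordinates
\[
x_1+ix_2=d\cosh(\xi+i\eta),\qquad \xi>0,\quad 0\le\eta<2\pi,\qquad d^2x=r_y\,r_{y'}\,d\xi\,d\eta .
\]
If $y=y'$, use $x_1+ix_2=e^{\xi+i\eta}$ with $\xi\in\mathbb R$ instead. The map is conformal, so
\[
\|\tilde{\bf P}g\|^2=\int\big(|\tilde P_\xi g|^2+|\tilde P_\eta g|^2\big)\,d\xi\,d\eta .
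\]
Each ellipse $\xi={\rm const}$ surrounds $y'$, and therefore encloses a flux between $\frac12$ and $\frac12+\alpha$. The spectrum of $\tilde P_\eta$ on the ellipse is this flux plus $\mathbb Z$, whence $\tilde P_\eta^2\ge\kappa^2$. This use of the enclosed flux is due to Laptev and Weidl \cite{LW}, and it was combined with conformal maps in \cite{Bal}. We conclude that
\[
\|\tilde{\bf P}g\|^2\ge\kappa^2\int\frac{|g|^2}{r_y\,r_{y'}}\,d^2x=\kappa^2\|u\|_y^2 ,
\]
which proves (\ref{two}).

If $\nu$ has a negative part, the spin term $2\pi\nu$ cannot be dropped. To treat this case we invert $D$. Let
\[
(KF)(z)=\frac1{2\pi}\int\frac{F(z')}{z-z'}\,d^2z',\qquad z=x_1+ix_2,
\]
so that $\db KF=F$. Still for $\nu\ge0$, take $F\in C_c^\infty$ and $u=e^hKF$. This function is smooth, satisfies $Du=-ie^hF$, and is $O(r^{\alpha-1})$ at infinity. A cutoff at a large radius $L$ changes the right side of (\ref{two}) by $O(L^{\alpha-1/2})$, which tends to zero. Hence (\ref{two}) holds for this $u$, and the Schwarz inequality gives
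\begin{equation}
\left|\int G\,KF\,d^2x\right|\le\frac1\kappa\,\|r_y^{1/2}e^{-h}G\|\;\|r_{y'}^{1/2}e^{h}F\|,
\qquad F,G\in C_c^\infty .
\label{bil}
\end{equation}

The kernel of $K$ is antisymmetric, so $\int G\,KF=-\int F\,KG$. Exchanging $(F,y')$ with $(G,y)$ turns (\ref{bil}) into the same statement for $-h$. Thus (\ref{bil}) also holds for regular $\nu\le0$.

Now let $\nu=\nu_+-\nu_-$ be any regular field, where $\nu_\pm$ have masses $\alpha_\pm>0$ and potentials $h_\pm$. We use complex interpolation \cite{Stein}. Put
\[
\theta=\frac{\alpha_-}{\alpha_++\alpha_-},\qquad h_0=\frac{h_+}{1-\theta},\qquad h_1=-\frac{h_-}{\theta},\qquad h_\zeta=(1-\zeta)h_0+\zeta h_1 .
\]
Then $h_\theta=h$. Each of $h_0,h_1$ is the potential of a field of one sign with unsigned flux $\alpha_++\alpha_-\le\alpha$. The function
\[
I(\zeta)=\int e^{h_\zeta-h}G\;K\!\left(e^{h-h_\zeta}F\right)d^2x
\]
is analytic and bounded in the strip $0\le{\rm Re}\,\zeta\le1$. On the edge ${\rm Re}\,\zeta=j$, with $j=0,1$, we have ${\rm Re}\,h_\zeta=h_j$. Applying (\ref{bil}) for $h_j$ shows that on this edge $|I(\zeta)|$ is at most the right side of (\ref{bil}) for $h$. By the three-lines theorem the same bound holds at $\zeta=\theta$. This proves (\ref{bil}) for all regular fields.

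We next pass from two centers to arbitrary charges, and restore the mass. Fix $y$, and take $G\in C_c^\infty$ with $\|r_y^{1/2}e^{-h}G\|=1$. Put $v=e^{-h}KG$. Taking the supremum over $F$ in (\ref{bil}) gives $\|v\|_{y'}\le1/\kappa$. The function $v$ does not depend on $y'$, so we may integrate the square of this bound against $\mu_2$. Thus
\begin{equation}
\|v\|_y^2\le\frac1{\kappa^2},\qquad \int V_2|v|^2d^2x\le\frac{a_2}{\kappa^2}.
\label{vb}
\end{equation}

For a length $L$ to be chosen, let $\chi=\max(0,\,1-\sqrt{r_y/L})$. It satisfies
\begin{equation}
\chi^2\le\frac{L}{16\,r_y},\qquad |\db\chi|^2\le\frac1{4Lr_y},\qquad \frac{(1-\chi)^2}{r_y}\le\frac1L .
\label{chi}
\end{equation}
Let $-m<E<m$ and $u=e^hf\in C_c^\infty$, and write
\[
T^2=\int\frac{|Du|^2}{m+E+V_2}\,d^2x .
\]
Since $G=\db KG$, we have $\int G\chi f=-\int KG\;\db(\chi f)$. By (\ref{vb}), (\ref{chi}) and the Schwarz inequality,
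\[
\left|\int G\chi f\,d^2x\right|\le\int|v|\big(\chi|Du|+|\db\chi|\,|u|\big)d^2x
\le\frac1\kappa\left[\left(a_2+\frac{(m+E)L}{16}\right)^{1/2}T+\frac{\|u\|}{2\sqrt L}\right].
\]
The supremum of the left side over $G$ is $\|\chi u\|_y$. Also $\|(1-\chi)u\|_y\le\|u\|/\sqrt L$ by (\ref{chi}). Adding these bounds and using $\kappa+\frac12\le1$, we get
\[
\kappa\|u\|_y\le\left(a_2+\frac{(m+E)L}{16}\right)^{1/2}T+\frac{\|u\|}{\sqrt L}.
\]
One more application of the Schwarz inequality gives
\[
\kappa^2\|u\|_y^2\le\left(a_2+\frac{(m+E)L}{16}+\frac1{(m-E)L}\right)\big(T^2+(m-E)\|u\|^2\big).
\]
We choose $L=4/\sqrt{m^2-E^2}$ and integrate over $y$ against $\mu_1$:
\begin{equation}
\kappa^2\int V_1|u|^2d^2x\le a_1\left(a_2+\frac12\sqrt{\frac{m+E}{m-E}}\right)\big(T^2+(m-E)\|u\|^2\big).
\label{key}
\end{equation}
By the approximation argument of Sec.~II, (\ref{key}) holds for every field (\ref{flux}). It shows that $Q_E\ge0$ whenever $\sqrt{(m+E)/(m-E)}\le2(\kappa^2-a_1a_2)/a_1$. This is our main result.

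\emph{For all potentials (\ref{V}), all magnetic fields (\ref{flux}) and both spins,}
\begin{equation}
E_0\ \ge\ m\,\frac{4\gamma^4-a_1^2}{4\gamma^4+a_1^2}\ >\ -m
\qquad\text{\emph{whenever}}\qquad \gamma^2\equiv\left(\tfrac12-\alpha\right)^2-a_1a_2>0 .
\label{res3}
\end{equation}
\emph{In particular, $a_{cr}\ge\frac12-\alpha$ for every positive charge distribution.}

With a scalar potential, $a_{1,2}=a\pm b$, the condition reads $a^2-b^2<(\frac12-\alpha)^2$. In \cite{KH} this is the condition that the exponents of all partial waves at the origin be real. By (\ref{res3}) it guarantees stability even when no partial waves can be separated.

The derivation of (\ref{key}) did not use boundedness of the potentials. Letting $E\to-m$ and then $m\to0$, we obtain the Hardy inequality
\begin{equation}
\int\frac{|Du|^2}{V_2}\,d^2x\ \ge\ \frac{(1/2-\alpha)^2}{a_1a_2}\int V_1|u|^2d^2x,
\qquad V_i=\int\frac{d\mu_i(y)}{r_y},\quad u\in e^hC_c^\infty ,
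\label{hardy}
\end{equation}
in which point charges are allowed.

It remains to show that the threshold is optimal for each spin. Take $V_i=a_i/\max(r,R)$ with $mR<1$. Let the field be an axially symmetric tube of flux $\pm\alpha$ and radius at most $R$, possibly zero. This includes the model of \cite{KH}. For $r>R$, the operator $\Lambda$ has the eigenvalue $\kappa$ on the wave $l=0$ if the flux is $-\alpha$. It has the eigenvalue $-\kappa$ on the wave $l=-1$ if the flux is $+\alpha$.

In either case take $\psi=e^{il\varphi}\phi(t)$, with $\phi$ real, smooth and supported in $R<r<\sqrt{R/m}$. For every $E>-m$,
\[
Q_E[u]\le\int\left(\frac{|Du|^2}{V_2}+(2m-V_1)|u|^2\right)d^2x
=\frac{2\pi}{a_2}\int\left[\phi'^2+(\kappa^2-a_1a_2+2a_2mr)\phi^2\right]dt .
\]
On this interval $mr\le\sqrt{mR}$. Its length in $t$ is $\frac12|\ln mR|$, so the infimum of $\int\phi'^2/\int\phi^2$ is $4\pi^2/\ln^2(mR)$. Hence $E_0=-m$ as soon as
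\[
a_1a_2>\kappa^2+\frac{4\pi^2}{\ln^2(mR)}+2a_2\sqrt{mR}.
\]
So the threshold in (\ref{res3}) cannot be raised, and the same trial functions show that the constant in (\ref{hardy}) is optimal. For $a_1=a_2=a$ and either spin we have obtained
\begin{equation}
\tfrac12-\alpha\ \le\ a_{cr}\ \le\ \sqrt{mR}+\left[\left(\tfrac12-\alpha\right)^2+\frac{4\pi^2}{\ln^2(mR)}+mR\right]^{1/2}.
\label{model}
\end{equation}
Letting $R\to0$ completes the proof of (\ref{main}).

Equation (\ref{model}) qualifies the conclusion of \cite{KH}. The level followed there has $l=0$, $s=1$ and $e_0B=\alpha>0$, so that $\Lambda=\frac12+\alpha$ and the flux does strengthen its barrier. For a small enough source, however, it is not the first level to reach the continuum, even for $s=1$. Without flux, $a_{cr}\ge\frac12$ for every $R$. With any flux $0<\alpha<\frac12$, we have $a_{cr}<\frac12$ for both spins once $R$ is sufficiently small.

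\section{Summary}

We have determined the total charge below which the planar Dirac vacuum is stable for every arrangement of positive charges and of a given unsigned flux $\alpha<1/2$. It equals $1/2-\alpha$ for each spin. Below it, the lowest level is separated from $-m$ by the explicit gap (\ref{res3}). The threshold is approached when charge and flux shrink to the same point. Since it tends to zero as $\alpha\to1/2$, no positive threshold of this kind exists if larger fluxes are admitted.

For a single center and a field of one sign we have also found the lowest possible ground state energy, Eq.~(\ref{res1}). We have not shown that the same energy bound holds for several centers or for fields that change sign. In those cases the threshold in (\ref{res3}) is optimal, but the energy bounds (\ref{res2}) and (\ref{res3}) are not claimed to be.

The results apply to gapped graphene in the one-particle Dirac approximation, where $s$ labels the two valleys. There a cluster of attractive impurities of any shape is subcritical as long as its total coupling is below $1/2-\alpha$.

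\end{document}
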